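\documentclass[12pt]{article}
\usepackage[DIV12]{typearea}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cH}{H}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Tautological Sheaves: Stability Across the Ample Cone of Hilbert Schemes and Generalised Kummer Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tautological sheaves on Hilbert schemes of $K3$ surfaces and on generalised Kummer varieties are known to be stable for certain polarisations close to the boundary of the ample cone. An explicit range of such polarisations is given in every rank. In dimension at least six, tautological sheaves of sufficiently positive or negative rank one sheaves are shown to be stable for every polarisation. If the number of points is large, stability in rank one is decided completely. In higher rank, stability for all polarisations is disproved.
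\end{abstract}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
Tautological sheaves are among the few stable sheaves on higher dimensional irreducible symplectic manifolds that can be written down explicitly. Let $X$ be a $K3$ surface and $Y=X^{[n]}$, or let $X$ be an abelian surface and $Y=K_n(X)\subset X^{[n]}$. A sheaf $\mc{F}$ on $X$ gives a tautological sheaf $\mc{F}^Y$ on $Y$. Up to a multiple, every polarisation of $Y$ has the form $H_N=NH_Y-\delta$ with $H$ ample on $X$. This leads to a basic question: if $\mc{F}$ is $\mu_H$-stable, for which $N$ is $\mc{F}^Y$ stable with respect to $H_N$?

Following Schlickewei \cite{Sch10}, Wandel \cite{Wan12,Wan13} proved stability for $N\gg0$ when $n\leq3$ and the rank is small. Stapleton \cite{Sta16} treated Hilbert schemes for all $n$ and all ranks, and Reede and Zhang \cite{RZ22} did the same for generalised Kummer varieties. A wider class of bundles is studied in \cite{KRZ25}. These last three papers prove stability for the non-ample class $H_Y$ and then perturb it. The size of the perturbation is not known, and it is chosen for one sheaf or one bounded family at a time.

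This article deals with the rest of the ample cone. Write $\mu=\mu_H(\mc{F})$, and let $N_0$ be the number such that $H_N$ is ample exactly for $N>N_0$. There are four results.

\emph{An explicit range in every rank} (Theorem \ref{thmeffective}). On the Hilbert scheme of a $K3$ surface, $\mc{F}^Y$ is stable if $\mu\neq0$ and
\[N>N_0+4+\frac{2(n-1)}{|\mu|}.\]
The bound involves neither the rank nor $c_2(\mc{F})$. For sheaves with a section it is optimal up to the summand $N_0+4$. There are similar bounds for $\mu=0$ and for generalised Kummer varieties.

\emph{Every polarisation in rank one} (Theorem \ref{thmall}, Corollary \ref{corall}). If $\dim Y\geq6$ and $\mc{F}$ has rank one with $c_1(\mc{F})^2\geq72n$, then $\mc{F}^Y$ is stable for every polarisation of $Y$. A bound linear in $n$ cannot be avoided. For $X^{[2]}$ it suffices that $c_1(\mc{F})\neq0$ and $c_1(\mc{F})^2\geq0$, which is sharp (Theorem \ref{thmsquare}).

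\emph{A complete criterion for large $n$} (Theorem \ref{thmlarge}). Once $n$ exceeds a constant depending only on $X$, the following holds for every rank one sheaf and every polarisation: $\mc{F}^Y$ is stable unless it is destabilised by a section of $\det\mc{F}$.

\emph{A counterexample in higher rank} (Theorem \ref{thmcounter}). For $n=2,3$ there are a $K3$ surface, a polarisation of $X^{[n]}$ and a stable bundle $\mc{F}$ such that $(\mc{F}\otimes\mc{L})^{[n]}$ is unstable for every line bundle $\mc{L}$.

Two problems remain open. In rank one and for small $n$, I do not decide stability near the boundary $N=N_0$ when $N\mu$ lies in an explicit bounded interval, or when $Y=K_3(X)$. In higher rank, I do not know whether there are counterexamples as above for $n\geq4$. Kummer surfaces and Hilbert schemes of abelian surfaces are not considered.

As in the papers above, we work on the $\mathfrak{S}_n$-cover of $Y$. The filtration used there iterates an exact sequence which Krug \cite{Kru20} applied to symmetric products of curves. He proved that $\mc{F}^{[n]}$ is stable on such a product if $\mc{F}$ is stable with slope outside $[-1,n-1]$. To reach the whole ample cone we use the curvature decomposition behind Verbitsky's vanishing theorem \cite{Ver07}. That theorem was applied to effective cones of subvarieties by Baltes \cite{Bal23}.

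Chapter 1 translates subsheaves of $\mc{F}^Y$ into sections with prescribed vanishing along diagonals. Chapters 2 to 5 prove the four results in the order given.

\subsection*{Notations and conventions}
\begin{itemize}
\item We work over the complex numbers. Stability means slope stability.
\item $H$ is an integral ample class on the projective surface $X$. The number $N>0$ is rational, and $t:=1/N$.
\item $\mc{F}$ is torsion-free of rank $r$ and slope $\mu=H.c_1(\mc{F})/r$.
\item $\eps_k$ is the Seshadri constant of $H$ at $k$ very general points, that is, the largest $\eps$ such that $H-\eps\sum E_i$ is nef on the blowup in these points. By \cite{EL93} we have $\eps_1\geq1$.
\end{itemize}

\section{Preliminaries}
\subsection{Geometric Considerations}
We treat two cases simultaneously. In case (H), $X$ is a $K3$ surface and $n\geq2$. In case (K), $X$ is an abelian surface and $n\geq3$. We put
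\[\begin{array}{c|cccccc}
&Y&P&V&g&b&\rho\\\hline
\text{(H)}&X^{[n]}&X^n&\QQ^n&n&2(n-1)&1\\[3pt]
\text{(K)}&K_n(X)&\{x\in X^n\mid\sum x_k=0\}&\{v\in\QQ^n\mid\sum v_k=0\}&n-1&2n&\frac{n-1}{n-2}
\end{array}\]
In both cases $\dim Y=2g$ and
\begin{equation}\label{eqgb}
gb=2n(n-1).
\end{equation}

We recall some standard facts, for which the basic reference is \cite{Beau83}. A class $M\in\NS X$ induces a class $M_Y$ on $Y$, and $\Pic Y=(\NS X)_Y\oplus\ZZ\delta$, where $2\delta$ is the divisor of non-reduced subschemes. The sum is orthogonal for the Beauville--Bogomolov form $q$, with $q(M_Y)=M^2$ and $q(\delta)=-b$.

Let $P_*\subset P$ and $Y_*\subset Y$ be the open sets where at least $n-1$ of the points are distinct. Their complements have codimension at least two. Let $\sigma\colon B\to P_*$ be the blowup of the diagonals $\Delta_{kl}$, with exceptional divisors $E_{kl}$. The $\mathfrak{S}_n$-quotient of $B$ is a finite flat map $\pi\colon B\to Y_*$. Writing a lower index $k$ for the pullback from the $k$-th factor, we have
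\[\pi^\star M_Y=\sum_kM_k\qquad\text{and}\qquad\pi^\star\delta=\sum_{k<l}E_{kl}.\]

To a divisor class $D$ on $P$ we attach a quadratic form $Q_D$ on $V$. In case (H), $D$ is a sum of pullbacks of classes $D^{(k)}$ on the factors, and we set $Q_D(v):=\sum(H.D^{(k)})v_k^2$. In case (K), an integral vector $v\in V$ and a point $x\in P$ define a map
\[\phi_v\colon X\to P,\qquad z\mapsto(x_k+v_kz)_k,\]
and we set $Q_D(v):=H.\phi_v^\star D$. This is independent of $x$, and quadratic in $v$ by the theorem of the cube. In both cases $Q_{M_k}(v)=(H.M)v_k^2$.

We give $V$ the standard scalar product. Let $u_k\in V$ be the orthogonal projection of the basis vector $e_k$. Then $|u_k|^2=g/n$ and $\tr Q=\sum_kQ(u_k)$ for every quadratic form $Q$ on $V$.

\subsection{Polarisations and Slopes}
An ample class on $Y$ has positive square and pairs positively under $q$ with nonzero effective divisors. Hence it is a multiple of some $H_N=NH_Y-\delta$ with $H$ ample, and
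\begin{equation}\label{eqpositive}
H^2>bt^2.
\end{equation}
By the Fujiki relation, the $H_N$-degree is a positive multiple of
\[\deg_t(M_Y-m\delta):=q(M_Y-m\delta,H_Y-t\delta)=H.M-btm.\]
The value $t=0$ corresponds to the class $H_Y$.

\begin{lem}\label{lemcurve}
If $H_N$ is ample, then $H.C>bt/2$ for every curve $C\subset X$.
\end{lem}

\begin{proof}
Choose distinct points $y_2,\dots,y_n$ on $C$. It suffices to show that $\frac gnH-t\sum E_l$ is ample on the blowup of $X$ in these points. We then intersect with the strict transform of $C$ and use (\ref{eqgb}).

In case (H), the map $z\mapsto(z,y_2,\dots,y_n)$ induces a finite morphism from the blowup to $Y$, and our class is the pullback of $H_Y-t\delta$. In case (K), choose $x\in P$ with $x_l-x_1=y_l$. After blowing up all $z$ with $nz\in\{y_2,\dots,y_n\}$, the map $\phi_{nu_1}$ induces a finite morphism to $Y$. It pulls $H_Y-t\delta$ back to $n(n-1)H-t\sum E$. This is also the pullback of our class under multiplication by $n$.
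\end{proof}

\begin{lem}\label{lemdiv}
Let $D$ be an effective $\QQ$-divisor on $P$ with multiplicity at least $m_{kl}$ along $\Delta_{kl}$. Then
\[\text{\em a)}\quad N_0\tr Q_D\geq4\sum_{k<l}m_{kl},\qquad\qquad\text{\em b)}\quad Q_D(u_k)\geq\eps_{n-1}\sum_{l\neq k}m_{kl}\quad\text{for all }k.\]
\end{lem}

\begin{proof}
a) Push the effective divisor $\sigma^\star D-\sum m_{kl}E_{kl}$ forward to $Y_*$, and write the class of its closure as $n!(M_Y-m\delta)$. Since $\pi^\star\pi_\star$ is the sum over all conjugates, $m$ is the average of the $m_{kl}$ and $\tr Q_D=g\,H.M$. As $H_{N_0}$ is nef, we have $N_0H.M\geq bm$. Now use (\ref{eqgb}).

b) In case (H), restrict $D$ to the $k$-th factor through a very general point $x$. The restriction has multiplicity at least $m_{kl}$ at $x_l$, which gives the claim. In case (K), take $v=nu_k$ and $x$ very general. Then $\phi_v^\star D$ has multiplicity at least $m_{kl}$ at the $n^4$ solutions of $nz=x_l-x_k$. The $n-1$ points $x_l-x_k$ are very general. So $n^2H-\eps_{n-1}\sum E$ is nef on the blowup in all these solutions, being the pullback of a nef class. Hence $n^2Q_D(nu_k)\geq n^4\eps_{n-1}\sum_lm_{kl}$.
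\end{proof}

\subsection{Subsheaves of Tautological Sheaves}
Let $\Xi\subset X\times Y$ be the universal subscheme, with projections $p_X$ and $p_Y$. The tautological sheaf $\mc{F}^Y:=p_{Y\star}p_X^\star\mc{F}$ has rank $nr$ and first Chern class $c_1(\mc{F})_Y-r\delta$. Passing to $\mc{F}^{\vee\vee}$ changes $\mc{F}^Y$ only in codimension two. \emph{In all proofs we therefore assume that $\mc{F}$ is locally free.}

Throughout, $\mc{G}\subset\mc{F}^Y$ denotes a subsheaf of rank $s$ with $0<s<nr$, and we write $c_1(\mc{G})=-(M_Y-m\delta)$. Put
\begin{equation}\label{eqtheta}
\Theta_t:=\frac{s}{nr}\deg_t\mc{F}^Y-\deg_t\mc{G}=H.M+\frac sn\mu-bt\Big(m+\frac sn\Big).
\end{equation}
Thus $\mc{F}^Y$ is $\mu_{H_N}$-stable if and only if $\Theta_t>0$ for all $\mc{G}$. The known results read as follows.

\begin{thm}[{\cite[Thm.\ 1.4]{Sta16}, \cite[Sect.\ 1.3]{RZ22}}]\label{thmknown}
If $\mc{F}\not\simeq\mc{O}_X$ is a $\mu_H$-stable vector bundle, then $\mc{F}^Y$ is stable with respect to $H_Y$. In other words, $\Theta_0>0$ for all $\mc{G}$.
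\end{thm}

\begin{exa}\label{exasection}
A nonzero section of $\mc{F}$ gives a subsheaf $\mc{O}_Y\subset\mc{F}^Y$ with $n\Theta_t=\mu-bt$. In this situation $\mc{F}^Y$ is not $\mu_{H_N}$-stable if $N\mu\leq b$.
\end{exa}

\begin{lem}\label{lemflag}
There are integers $r\geq s_1\geq\dots\geq s_n\geq0$ with sum $s$, line bundles $\mc{A}_i$ on $B$ with product $\pi^\star(\det\mc{G})^\vee$, and nonzero sections
\[f_i\in\cH^0\Big(B,\Lambda^{s_i}\mc{F}_i\otimes\mc{A}_i\big(-s_i\textstyle\sum_{k<i}E_{ki}\big)\Big),\qquad i=1,\dots,n.\]
\end{lem}

\begin{proof}
Evaluation at the $n$ points embeds $\pi^\star\mc{F}^Y$ equivariantly into $\bigoplus\mc{F}_k$. The $k$-th and $l$-th components of a local section agree on $E_{kl}$. Filter $\pi^\star\mc{G}$ by the subsheaves on which the first $i-1$ components vanish. The $i$-th graded piece $\mc{G}_i$ is then a subsheaf of $\mc{F}_i(-\sum_{k<i}E_{ki})$. Let $s_i$ be its rank and $\mc{A}_i:=(\det\mc{G}_i)^\vee$. The $s_i$-th exterior power of the inclusion is $f_i$.

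It remains to compare the ranks. The sheaf $\mc{G}_{i+1}$ lies in the $(i+1)$-st projection of the subsheaf on which the first $i-1$ components vanish. Since $\pi^\star\mc{G}$ is invariant under the transposition of $i$ and $i+1$, this projection has rank $s_i$.
\end{proof}

If $r=1$, then $s_i=1$ exactly for $i\leq s$. Multiplying the $f_i$ and permuting the factors, we obtain:

\begin{cor}\label{corpluecker}
Let $\mc{F}$ be a line bundle. For every $I\subset\{1,\dots,n\}$ with $|I|=s$ there is a nonzero section $f_I$ of $\pi^\star(\det\mc{G})^\vee\otimes\bigotimes_{k\in I}\mc{F}_k$ which vanishes on all $E_{kl}$ with $k,l\in I$.
\end{cor}

\section{Arbitrary Rank}
In this chapter $\mc{F}$ is $\mu_H$-stable. We set
\[N_1:=\min\Big\{N_0+\frac4{\eps_1},\ \frac4{\eps_{n-1}}\Big\}\ \text{ in case (H)},\qquad N_1:=N_0+\frac{4\rho^2}{\eps_1}\ \text{ in case (K)}.\]
The first step is to bound the vanishing of the sections $f_i$. The bound is uniform in $\mc{F}$ because $\mc{F}_i$ becomes trivial once the $i$-th point is fixed.

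\begin{prop}\label{propsection}
Let $\mc{N}$ be a line bundle on $P$ with quadratic form $Q$. Let $f$ be a nonzero section of $\Lambda^d\mc{F}_i\otimes\mc{N}$ which vanishes to order at least $m_{kl}$ along $\Delta_{kl}$. Then
\[\text{\em a)}\quad Q(v)+d\mu v_i^2\geq0\ \text{ for all }v\in V,\qquad\text{\em b)}\quad N_1\Big(\tr Q+\frac gnd\mu\Big)\geq4\sum_{k<l}m_{kl}.\]
\end{prop}

\begin{proof}
a) Exterior powers and finite pullbacks of semistable bundles are semistable \cite[Sect.\ 3.2]{HL97}, and a semistable bundle with a nonzero section has non-negative slope. In case (H), apply this to the restriction of $f$ to each factor through a general point. In case (K), apply it to $\phi_v^\star f$ for general $x$, noting that $\phi_v^\star\mc{F}_i$ is semistable of slope $v_i^2\mu$.

b) We may take the $m_{kl}$ to be the actual orders of vanishing. Let $T$ be the trace of $Q$ on $u_i^\perp=\{v_i=0\}$. Part a) with $v=u_i$ gives
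\[\tr Q+\frac gnd\mu\geq T.\]
So it suffices to show $N_1T\geq4\sum m_{kl}$.

For general $y\in X$, restrict $f$ to $P_y:=\{x_i=y\}$. There $\mc{F}_i$ is trivial, and a nonzero component of $f$ defines an effective divisor $D$ in the class of $\mc{N}|_{P_y}$. It has multiplicity at least $m_{kl}$ at every point of $\Delta_{kl}\cap P_y$. We claim that
\begin{equation}\label{eqtwo}
N_0T\geq4\sum_{\substack{k<l\\k,l\neq i}}m_{kl}\qquad\text{and}\qquad\rho^2T\geq\eps_1\sum_{k\neq i}m_{ik}.
\end{equation}

Consider the first inequality. In case (H) we have $P=P_y\times X$, and we put $D':=D\times X$. In case (K) we use the map
\[\psi\colon P_y\times X\to P,\qquad(x,z)\mapsto x+(nu_i)z,\]
which is an isogeny up to translation, and put $D':=\psi_\star(D\times X)/\deg\psi$. Then $\psi^\star D'$ is numerically equivalent to $D\times X$, and $\psi$ preserves $x_k-x_l$ for $k,l\neq i$. In both cases $Q_{D'}$ is the composition of $Q$ with the projection to $u_i^\perp$, so it has trace $T$. Moreover $D'$ has multiplicity at least $m_{kl}$ along $\Delta_{kl}$ for $k,l\neq i$. Lemma \ref{lemdiv}a) gives the inequality.

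For the second inequality take $y$ very general. In case (H), restriction to the $k$-th factor gives $Q(e_k)\geq\eps_1m_{ik}$, and we sum over $k\neq i$. In case (K), let $u_k'$ be the projection of $e_k$ to $u_i^\perp$. The vector $v=(n-1)u_k'$ is integral, with $v_i=0$ and $v_k=n-2$. For general $x\in P_y$, the divisor $\phi_v^\star D$ has multiplicity at least $m_{ik}$ at the $(n-2)^4$ solutions of $x_k+(n-2)z=y$. The class $(n-2)^2H-\eps_1\sum E$ is nef on the blowup in these points. Hence $Q(v)\geq(n-2)^2\eps_1m_{ik}$, that is, $\rho^2Q(u_k')\geq\eps_1m_{ik}$. Since $T=\sum_{k\neq i}Q(u_k')$, this proves (\ref{eqtwo}).

Combining the two inequalities gives $(N_0+4\rho^2/\eps_1)T\geq4\sum m_{kl}$. Finally, in case (H) the proof of Lemma \ref{lemdiv}b) applies to $f$ for every $k\neq i$, because $\mc{F}_i$ is trivial on the $k$-th factor. Summing over these $k$ gives $T\geq\eps_{n-1}\sum_{k<l}m_{kl}$.
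\end{proof}

\begin{thm}\label{thmeffective}
Let $\mc{F}$ be $\mu_H$-stable with $\mc{F}^{\vee\vee}\not\simeq\mc{O}_X$, and let $H_N$ be ample. Then $\mc{F}^Y$ is $\mu_{H_N}$-stable if
\[\mu\neq0\ \text{ and }\ N>N_1+\frac{\rho b}{|\mu|},\qquad\text{or}\qquad\mu=0\ \text{ and }\ N>N_1+\frac{rb}2.\]
In particular, this holds for $N>N_0+4+2(n-1)r$ in case {\em(H)}, and for $N>N_0+16+4nr$ in case {\em(K)}.
\end{thm}

\begin{proof}
Apply Lemma \ref{lemflag} to $\mc{G}$ and write
\[\mc{A}_i\Big(-s_i\sum_{k<i}E_{ki}\Big)\simeq\sigma^\star\mc{N}_i\Big(-\sum_{k<l}m^i_{kl}E_{kl}\Big).\]
Then $f_i$ extends to a section of $\Lambda^{s_i}\mc{F}_i\otimes\mc{N}_i$ on $P$ which vanishes to order at least $m^i_{kl}$ along $\Delta_{kl}$. We have $\sum_iQ_{\mc{N}_i}(v)=(H.M)|v|^2$, and $\sum_im^i_{kl}=m+s_l$ for $k<l$. Put
\[w:=\frac1{n(n-1)}\sum_{k<l}(s_k-s_l),\qquad\text{so that}\qquad\sum_{k<l}s_l=\binom n2\Big(\frac sn-w\Big).\]
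Summing Proposition \ref{propsection}b) over $i$ and using (\ref{eqgb}), we get $N_1\Theta_0\geq b(m+\frac sn-w)$. By (\ref{eqtheta}) this means
\begin{equation}\label{eqmain}
N\Theta_t\geq(N-N_1)\Theta_0-bw.
\end{equation}

We now compare $w$ with $\Theta_0$, which is positive by Theorem \ref{thmknown}. Summing Proposition \ref{propsection}a) over $i$ for $v=u_k$ and dividing by $|u_k|^2$ gives
\[\Theta_0\geq\frac\mu\rho\Big(\frac sn-s_k\Big).\]
Since the $s_k$ decrease, $w\leq\frac sn-s_n$ and $w\leq s_1-\frac sn$. Taking $k=n$ if $\mu>0$ and $k=1$ if $\mu<0$, we find $w\leq\rho\Theta_0/|\mu|$. If $\mu=0$, then $\Theta_0=H.M$ is a positive integer, so $w\leq r/2\leq r\Theta_0/2$. In each case (\ref{eqmain}) shows $\Theta_t>0$.

The last assertion follows from $\eps_1\geq1$, from $\rho\leq2$, and from $|\mu|\geq1/r$ for $\mu\neq0$.
\end{proof}

\begin{rem}
Suppose that we are in case (H) and that $\mc{F}$ has a nonzero section. Then $\mc{F}^Y$ is not stable for $N\leq b/\mu$ by Example \ref{exasection}, and it is stable for $N>b/\mu+N_0+4$. The number $b/\mu$ can be arbitrarily large. Indeed, the dual of the kernel bundle of $\mc{O}(kH)$ is globally generated and is stable for $k\gg0$ by \cite{ELM13}, and its slope tends to zero.
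\end{rem}

\begin{rem}
The bound coming from $4/\eps_{n-1}$ is valid on any regular surface $X$. For an ample class $\omega$ on $X^{[n]}$, define an ample class $h$ on $X$ and a number $e>0$ by $\omega^{2n-1}.(M_Y+m\delta)=h.M+em$. The proof applies with $(h,e)$ in place of $(H,bt)$, and Stapleton's theorem holds on any surface. So if $\mc{F}$ is $\mu_h$-stable of nonzero slope, then $\mc{F}^{[n]}$ is $\mu_\omega$-stable as soon as
\[\frac1e>\frac2{(n-1)\eps_{n-1}(h)}+\frac1{|\mu_h(\mc{F})|}.\]
\end{rem}

\section{Rank One and Arbitrary Polarisations}
\subsection{Subvarieties of More Than Half the Dimension}
The estimates of the last chapter lose too much when $N$ is close to $N_0$. The following statement loses nothing.

\begin{prop}\label{prophalf}
Let $W$ be a projective variety with $\dim W>g$, and let $\nu\colon W\to Y$ be a finite morphism. If $\mc{A}$ is a line bundle on $Y$ and $\nu^\star\mc{A}$ has a nonzero section $f$, then $q(\mc{A},\omega)\geq0$ for every ample class $\omega$.
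\end{prop}

\begin{proof}
Suppose $q(\mc{A},\omega)<0$. By Yau's theorem, $\omega$ is represented by the K\"ahler form $\omega_I$ of a hyperk\"ahler metric with complex structures $I,J,K$. Give $\mc{A}$ a hermitian metric whose Chern form $\theta$ is harmonic. Then
\[\theta=\lambda\omega_I+\theta_0,\]
where $\lambda$ is a constant and $\theta_0$ is invariant under $I$, $J$ and $K$ (see \cite[Sect.\ 1.4]{Ver07}).

The hermitian form $h(v)=\theta_0(v,Iv)$ satisfies $h(Jv)=-h(v)$, and $J$ is an antilinear isometry. So at each point the eigenvalues of $h$ come in pairs $\pm a$. In particular $\theta_0$ is traceless, and our assumption gives $\lambda<0$. Hence every tangent space of $Y$ contains a complex subspace of dimension $g$ on which $\theta$ is negative definite.

Let $|f|$ attain its maximum at $z\in W$. Choose a germ $\Lambda$ of a $g$-dimensional complex submanifold through $\nu(z)$ on which $\theta$ is negative definite. Its preimage is cut out by $g$ equations, so it has positive dimension at $z$. Thus there is a non-constant holomorphic disc $\iota$ in $\nu^{-1}(\Lambda)$ centred at $z$. Since $\nu$ is finite, $\nu\circ\iota$ is non-constant too. Near the centre we have
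\[dd^c\log|f\circ\iota|^2=-(\nu\circ\iota)^\star\theta.\]
So $\log|f\circ\iota|^2$ is subharmonic and not constant. This contradicts the maximum principle.
\end{proof}

\subsection{Dimension at Least Six}
Assume $g\geq3$ and put $j:=\lfloor(g-1)/2\rfloor$. We can fix $j$ of the $n$ points and still apply Proposition \ref{prophalf}. Note that $n/j\leq5$, and that $n/j$ tends to $2$ as $n$ grows.

\begin{thm}\label{thmall}
Assume $\dim Y\geq6$. Let $\mc{F}$ be torsion-free of rank one, and let $H_N$ be any polarisation of $Y$. If
\[|N\mu-b|>\frac nj\,b,\]
then $\mc{F}^Y$ is $\mu_{H_N}$-stable.
\end{thm}

\begin{proof}
Fix $\mc{G}$. Let $S=\{1,\dots,j\}$ and $n'=n-j\geq2$. Choose $\alpha,\beta\in[0,1]$ such that $\alpha j$ and $\beta n'$ are integers with sum $s$. Consider all sets $I$ with $|I\cap S|=\alpha j$ and $|I\setminus S|=\beta n'$, and let $R$ be their number. Then:
\begin{itemize}
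\item an index outside $S$ lies in $\beta R$ of these sets;
\item a pair with exactly one index in $S$ lies in $\alpha\beta R$ of them;
\item a pair outside $S$ lies in $\beta\frac{\beta n'-1}{n'-1}R$ of them.
\end{itemize}
Put
\[\gamma:=\min\Big\{\alpha\beta,\ \beta\,\frac{\beta n'-1}{n'-1}\Big\}.\]
Let $f$ be the product of the corresponding sections $f_I$ of Corollary \ref{corpluecker}. It vanishes to order at least $\gamma R$ on each $E_{kl}$ with $\{k,l\}\not\subset S$.

Let $\widehat{B}$ be the normalisation of $Y$ in the function field of $P$. It is finite over $Y$ and maps to $P$, and $\widehat{B}\setminus B$ has codimension at least two. Let $W$ be a component of a general fibre of the projection $\widehat{B}\to X^j$ to the factors in $S$. Then $W$ is normal, $\dim W=2g-2j>g$, and $W\setminus B$ has codimension at least two in $W$. Moreover $f$ does not vanish identically on $W$.

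For $k,l\in S$ the bundle $\mc{F}_k$ is trivial on $W$, and $E_{kl}$ does not meet $W$. So $f$ gives a nonzero section on $W\cap B$ of the pullback of the line bundle on $Y$ with class
\[R\big(M_Y-m\delta+\beta c_1(\mc{F})_Y-\gamma\delta\big).\]
It extends to $W$ by normality. Proposition \ref{prophalf} yields $H.M-btm+\beta\mu-\gamma bt\geq0$. Since $\frac sn-\beta=\frac jn(\alpha-\beta)$, this can be rewritten as
\begin{equation}\label{eqab}
\Theta_t\geq\frac jn(\alpha-\beta)(\mu-bt)-(\beta-\gamma)bt.
\end{equation}

It remains to choose $\alpha$ and $\beta$. If $\mu>bt$, we take $\alpha$ as large as possible. For $s\leq j$ this gives $\beta=\gamma=0<\alpha$. For $s>j$ it gives $\alpha=1$ and $\beta n'\leq n'-1$, so
\[\beta-\gamma=\frac{\beta n'}{n'-1}(1-\beta)\leq\alpha-\beta.\]
If $\mu<bt$, we take $\beta$ as large as possible. For $s\leq n'$ this gives $\alpha=\gamma=0<\beta$. For $s>n'$ it gives $\gamma=\alpha<\beta=1$.

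In all four cases $\alpha-\beta$ is nonzero with the sign of $\mu-bt$, and $\beta-\gamma\leq|\alpha-\beta|$. Hence (\ref{eqab}) gives
\[\Theta_t\geq|\alpha-\beta|\Big(\frac jn|\mu-bt|-bt\Big)>0.\qedhere\]
\end{proof}

\begin{cor}\label{corall}
Assume $\dim Y\geq6$, and let $\mc{F}$ be torsion-free of rank one. Then $\mc{F}^Y$ is stable with respect to every polarisation of $Y$ in each of the following cases:
\begin{itemize}
\item[\em a)] $c_1(\mc{F})^2\geq b(1+n/j)^2$, for instance $c_1(\mc{F})^2\geq72n$;
\item[\em b)] $c_1(\mc{F})=kC$, where $C$ is a nonzero effective class and $|k|\geq12$.
\end{itemize}
\end{cor}

\begin{proof}
It is enough to show $|\mu|>(1+n/j)bt$ for every ample $H_N$. In a) this follows from the Hodge index inequality $\mu^2\geq c_1(\mc{F})^2H^2$ and (\ref{eqpositive}). In b), Lemma \ref{lemcurve} gives $|\mu|>6bt$.
\end{proof}

\begin{exa}
The bound in a) is $18n+O(1)$, and linear growth is necessary. Let $X$ be a $K3$ surface with $\Pic X=\ZZ H$ and $H^2=2d\leq2n-6$. By \cite[Prop.\ 10.3]{BM14a} we have $N_0=(d+n)/2d$ whenever $n\geq(d+3)/2$. This is smaller than $(n-1)/d$. By Example \ref{exasection}, the bundle $\mc{O}(H)^{[n]}$ is not stable for the polarisations with $N_0<N\leq(n-1)/d$.
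\end{exa}

\subsection{Hilbert Squares}
For $n=2$ a Chern class computation gives the optimal bound.

\begin{thm}\label{thmsquare}
Let $X$ be a $K3$ surface, and let $\mc{F}$ be torsion-free of rank one with $c_1(\mc{F})\neq0$ and $c_1(\mc{F})^2\geq0$. Then $\mc{F}^{[2]}$ is stable with respect to every polarisation of $X^{[2]}$.
\end{thm}

\begin{proof}
Let $L=c_1(\mc{F})$, and let $c_1,c_2$ be the Chern classes of $\mc{F}^{[2]}$. Normalise the symplectic form $\varphi$ on $Y$ so that $\xi^2\varphi\bar\varphi=q(\xi)$ for divisor classes $\xi$. On $B$ the bundle $\pi^\star\mc{F}^{[2]}$ is an extension of $\mc{F}_1$ by $\mc{F}_2(-E_{12})$, so $\pi^\star c_2=L_1(L_2-E_{12})$. The class $L_1\pi^\star(\varphi\bar\varphi)$ is a multiple of the pullback of $L\times\{\mathrm{pt}\}$. It has degree zero on $L_2$ and on $E_{12}$. Hence $c_2\varphi\bar\varphi=0$.

We may assume that $\mc{G}$ is a saturated subsheaf of rank one, hence a line bundle. Put $\xi:=c_1-2c_1(\mc{G})$, so that $2\Theta_t=q(\xi,H_Y-t\delta)$. The section of $\mc{F}^{[2]}\otimes\mc{G}^\vee$ vanishes on an effective, possibly empty, surface of class $c_2+\frac14(\xi^2-c_1^2)$. Integrating $\varphi\bar\varphi$ over it gives
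\[q(\xi)\geq q(c_1)=L^2-2\geq-2.\]

Suppose $\Theta_t\leq0$. Since $\Theta_0>0$, the nonzero class $\xi$ is orthogonal to an ample class $H_{N'}$ with $N'\geq N$. So $q(\xi)$ is negative, and it equals $-2$ because $q$ is even. But no ample class on $X^{[2]}$ is orthogonal to an integral divisor class of square $-2$ \cite[Thm.\ 12.1]{BM14b}.
\end{proof}

\begin{exa}
The statement fails for $c_1(\mc{F})^2=-2$. Let $(X,H)$ be a quartic which contains a smooth conic $C$ and no line. The class $H_1$ is ample, as it defines the finite map from $X^{[2]}$ to the Grassmannian of lines. By Example \ref{exasection}, $\mc{O}(C)^{[2]}$ is not $\mu_{H_1}$-stable.
\end{exa}

\section{Large $n$}
We now remove the condition on the slope in rank one. We first do so under a hypothesis on the polarisation, and then show that this hypothesis is automatic for large $n$.

\begin{prop}\label{propexact}
Assume $n\geq3$ in case {\em(H)} and $n\geq7$ in case {\em(K)}. Let $H_N$ be ample with $N\eps_{n-1}>3$, and let $\mc{F}$ be torsion-free of rank one. Then $\mc{F}^Y$ is $\mu_{H_N}$-stable if and only if $h^0(\det\mc{F})=0$ or $N\mu>b$.
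\end{prop}

\begin{proof}
The condition is necessary by Example \ref{exasection}. Conversely, assume that it holds and fix $\mc{G}$. The section $f_I$ with $I=\{1,\dots,s\}$ defines an effective divisor $D$ on $P$. Its multiplicity along $\Delta_{kl}$ is at least $m+1$ if $k,l\leq s$, and at least $m$ otherwise. Its quadratic form is $Q(v)=(H.M)|v|^2+\mu\sum_{k\leq s}v_k^2$. Hence $\tr Q=g\Theta_0$, and by (\ref{eqgb})
\[g\Theta_t=\tr Q-2(n-1)t(nm+s).\]
Lemma \ref{lemdiv} shows $\tr Q\geq0$. We distinguish four cases.

a) $m<0$: Here $nm+s<0$, so $\Theta_t>0$.

b) $m>0$: Summing Lemma \ref{lemdiv}b) over $k$ gives $\tr Q>3t\big(n(n-1)m+s(s-1)\big)$. Therefore
\[g\Theta_t>t\big(n(n-1)m+s(s-1)-2s(n-s)\big)\geq0.\]

c) $m=0$ and $M=0$: The bundle $\det\mc{G}$ is trivial. So $\mc{F}_1\otimes\dots\otimes\mc{F}_s$ has a nonzero section on $P$, and since $s<n$, so does $\mc{F}$ on $X$. By assumption $\Theta_t=\frac sn(\mu-bt)>0$.

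d) $m=0$ and $M\neq0$: For $k\leq s$, Lemma \ref{lemdiv}b) gives $Q(u_k)\geq3t(s-1)$. In case (K) with $s=n-1$, this already yields $\tr Q\geq3t(n-2)s>2t(n-1)s$.

In the remaining situations $M$ is an effective class. In case (H) we see this by restricting $D$ to the last factor. In case (K), the pullback of $D$ under $\phi_v$ with $v=e_{n-1}-e_n$ has class $2M$. So $M$ is nef, and hence effective. Lemma \ref{lemcurve} now gives $H.M>bt/2$.

For $k>s$ we have $Q(u_k)=H.M$ in case (H), and $Q(u_k)=\frac{n-2}nH.M+\frac1n\Theta_0$ in case (K). In both cases $Q(u_k)>(g-1)t$. Therefore
\[g\Theta_t>t\big(3s(s-1)+(n-s)(g-1)-2(n-1)s\big).\]
In case (H) the bracket equals $n(n-1)-3s(n-s)$, which is non-negative for $n\geq3$. In case (K) it equals $n(n-2)-s(3n-1-3s)$. This is at least $n(n-2)-(3n-1)^2/12$, which is positive for $n\geq7$.
\end{proof}

By the cone theorem (\cite{Ste85} for $K3$ surfaces, \cite{PS12} for abelian varieties), there are finitely many nonzero nef classes $D_i\in\NS X$ such that every ample class is moved into the cone they span by an automorphism of $X$. Put
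\[c:=\max_i\sum_kD_i.D_k\geq1.\]
If $X$ has Picard rank one, $c$ can be taken to be the square of the ample generator.

\begin{lem}\label{lemseshadri}
Every polarisation $H_N$ of $Y$ satisfies $N\eps_{n-1}\geq\frac12\sqrt{(n-1)/c}$.
\end{lem}

\begin{proof}
We may assume $H=\sum a_iD_i$ with $a_1\geq a_i\geq0$ for all $i$. Then $H.D_1\leq a_1c$ and $a_1H.D_1\leq H^2$, so $(H.D_1)^2\leq cH^2$. The class $D_1$ is effective. By Lemma \ref{lemcurve} we obtain $cH^2>(n-1)^2t^2$.

Let $C$ be an irreducible curve passing through exactly $p\geq1$ of $n-1$ very general points, with multiplicities $m_1,\dots,m_p$. The curves in its class form a family of dimension $p_a=C^2/2+1$, so $p\leq p_a$. The genus formula gives $\sum m_k(m_k-1)\leq2p_a$. Since $m_k^2\leq\frac32m_k(m_k-1)+1$, we find
\[\sum m_k^2\leq4p_a=2C^2+4.\]
If $C^2=0$, then $p=1$ and $m_1\leq2$, so $H.C/m_1>(n-1)t/2$ by Lemma \ref{lemcurve}. Otherwise $C^2\geq2$, and the Cauchy--Schwarz inequality gives $\sum m_k\leq2\sqrt{(n-1)C^2}$. By the Hodge index theorem,
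\[\frac{H.C}{\sum m_k}\geq\frac12\sqrt{\frac{H^2}{n-1}}>\frac t2\sqrt{\frac{n-1}c}.\]
Taking the infimum over $C$ proves the lemma.
\end{proof}

\begin{thm}\label{thmlarge}
Let $X$ be a $K3$ or abelian surface and let $n>36c+1$. For every polarisation $H_N$ of $Y$ and every torsion-free sheaf $\mc{F}$ of rank one,
\[\mc{F}^Y\text{ is }\mu_{H_N}\text{-stable}\quad\Longleftrightarrow\quad h^0(\det\mc{F})=0\ \text{ or }\ N\mu>b.\]
\end{thm}

\begin{proof}
By Lemma \ref{lemseshadri} we have $N\eps_{n-1}>3$, so Proposition \ref{propexact} applies.
\end{proof}

In case (H) the lemma also gives $N_1\leq8N\sqrt{c/(n-1)}$. So for large $n$, Theorem \ref{thmeffective} reaches the whole ample cone in every rank, with a slope bound that is asymptotically the one of Example \ref{exasection}:

\begin{cor}\label{corlarge}
Let $X$ be a $K3$ surface, $H_N$ any polarisation of $X^{[n]}$, and $\mc{F}$ a $\mu_H$-stable sheaf of any rank. Then $\mc{F}^{[n]}$ is $\mu_{H_N}$-stable if
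\[\Big(1-8\sqrt{c/(n-1)}\Big)N|\mu|>2(n-1).\]
\end{cor}

\section{Unstable Tautological Bundles in Higher Rank}
In view of Theorem \ref{thmall} and Corollary \ref{corlarge}, one might expect that for any fixed polarisation, a stable bundle of large slope has a stable tautological bundle. This is false.

In this chapter $n\in\{2,3\}$, and $X$ is a $K3$ surface with $\Pic X=\ZZ H$ and $H^2=8(n-1)$. By \cite{Saw07}, $Y=X^{[n]}$ admits a Lagrangian fibration. So the isotropic class $H_Y-2\delta$ is nef, and $\eta:=H_Y-u\delta$ is ample for $0<u<2$. Let $Z\subset Y$ be the locus of subschemes containing a fixed point $x\in X$.

\begin{lem}\label{lemratio}
We have
\[\frac{\eta^{2n-1}.H_Y}{(2n-1)\,\eta^{2n-2}.Z}=16(n-1)\,\frac{4-u^2}{8-u^2}.\]
\end{lem}

\begin{proof}
For $n=2$ the Fujiki relation gives $\eta^3.H_Y=3q(\eta)H^2=48(4-u^2)$. The surface $Z$ is the blowup of $X$ in $x$, so $\eta^2.Z=8-u^2$.

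For $n=3$ it gives $\eta^5.H_Y=15q(\eta)^2H^2=3840(4-u^2)^2$. We compute the coefficients of $\eta^4.Z$ as a polynomial in $u$. First, $H_Y^4.Z=3(H^2)^2$. Next, $H_Y^3\delta.Z=0$, because the non-reduced locus of $Z$ maps onto surfaces in $S^3X$. The linear form $\alpha\mapsto\alpha_Y\delta^3.Z$ on $\cH^2(X,\QQ)$ is invariant under the monodromy group of $X$. So it vanishes, and $H_Y\delta^3.Z=0$.

Now take general curves $C,C'\in|H|$. The class $H_Y^2.Z$ is represented by the subschemes in $Z$ which meet both curves. One component of this locus is the blowup of $C\times C'$ in $H^2$ points. The others are the blowups of $X$ in $x$ and $y$, for the $H^2$ points $y\in C\cap C'$. On each component $\delta$ restricts to the sum of the exceptional curves. Hence $H_Y^2\delta^2.Z=-3H^2$.

So far we have $\eta^4.Z=768-288u^2+au^4$ for some $a$. For $u=2$ the class $\eta$ comes from the three-dimensional base of the fibration, so $\eta^4=0$. This forces $a=24$, and $\eta^4.Z=24(4-u^2)(8-u^2)$.
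\end{proof}

\begin{thm}\label{thmcounter}
There are a polarisation $H_N$ of $X^{[n]}$ and a $\mu_H$-stable vector bundle $\mc{F}$ on $X$ such that $(\mc{F}\otimes\mc{L})^{[n]}$ is not $\mu_{H_N}$-semistable for any line bundle $\mc{L}$ on $X$.
\end{thm}

\begin{proof}
Take $u=9/5$. The number in Lemma \ref{lemratio} is then $\frac{304}{119}(n-1)$. On the other hand $n\deg_t\eta=2n(n-1)(4-ut)$, which for $t=2$ is at most $\frac{12}5(n-1)$. Since $\frac{304}{119}>\frac{12}5$, we can fix a rational $t$ slightly smaller than $2$ such that
\begin{equation}\label{eqcounter}
\frac{\eta^{2n-1}.H_Y}{(2n-1)\,\eta^{2n-2}.Z}>n\deg_t\eta.
\end{equation}
The corresponding class $H_N$ is ample.

For $k$ divisible by $5$, let $\mc{A}$ be the line bundle with class $k\eta$, and put $\mc{V}:=p_{X\star}p_Y^\star\mc{A}$. This is a torsion-free sheaf on $X$. Since $p_Y$ is finite, $p_Y^\star\eta$ is ample on $\Xi$. We apply Serre vanishing and asymptotic Riemann--Roch to a general fibre of $p_X$ and to the preimage of a general curve in $|H|$. This shows that the rank and the degree of $\mc{V}$ are asymptotic to
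\[\frac{k^{2n-2}}{(2n-2)!}\,\eta^{2n-2}.Z\qquad\text{and}\qquad\frac{k^{2n-1}}{(2n-1)!}\,\eta^{2n-1}.H_Y.\]
By (\ref{eqcounter}) we can fix $k$ with $\mu_H(\mc{V})>n\deg_t\mc{A}$. Choose a stable subsheaf $\mc{E}\subset\mc{V}$ of maximal slope. Then $\mc{F}:=\mc{E}^\vee$ is a stable vector bundle, and
\begin{equation}\label{eqslope}
\mu_H(\mc{F})<-n\deg_t\mc{A}.
\end{equation}

By adjunction there is a nonzero map $p_X^\star\mc{E}\to p_Y^\star\mc{A}$. Remove from $Y$ the subschemes which meet the finite set where $\mc{E}$ is not locally free. They form a locus of codimension two. Over its complement, dualising gives a map $p_Y^\star\mc{A}^\vee\to p_X^\star\mc{F}$, which is injective because $\Xi$ is integral. We tensor with $p_X^\star\mc{L}$, push forward, and extend across the removed locus. The result is an injection
\[\mc{A}^\vee\otimes\mc{L}^{[n]}\hookrightarrow(\mc{F}\otimes\mc{L})^{[n]}.\]
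The slopes of these two bundles are
\[-\deg_t\mc{A}+\frac{H.\mc{L}-bt}n\qquad\text{and}\qquad\frac{\mu_H(\mc{F})+H.\mc{L}-bt}n.\]
By (\ref{eqslope}) the first is strictly larger.
\end{proof}

In particular, Theorems \ref{thmall} and \ref{thmsquare} do not extend to arbitrary rank with any lower bound on $|\mu|$. Moreover, $N_1$ cannot be replaced by $N_0$ in Theorem \ref{thmeffective}.

\addcontentsline{toc}{section}{Bibliography}
\begin{thebibliography}{BM14bxx}

\bibitem[Bal23]{Bal23} J.\ Baltes, \emph{Lefschetz-type theorems for the effective cone on hyperk\"ahler varieties}, arXiv:2309.03141 (2023).

\bibitem[BM14a]{BM14a} A.\ Bayer, E.\ Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J.\ Amer.\ Math.\ Soc.\ \textbf{27} (2014), 707--752.

\bibitem[BM14b]{BM14b} A.\ Bayer, E.\ Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent.\ Math.\ \textbf{198} (2014), 505--590.

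\bibitem[Beau83]{Beau83} A.\ Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J.\ Diff.\ Geom.\ \textbf{18} (1983), 755--782.

\bibitem[EL93]{EL93} L.\ Ein, R.\ Lazarsfeld, \emph{Seshadri constants on smooth surfaces}, Ast\'erisque \textbf{218} (1993), 177--186.

\bibitem[ELM13]{ELM13} L.\ Ein, R.\ Lazarsfeld, Y.\ Mustopa, \emph{Stability of syzygy bundles on an algebraic surface}, Math.\ Res.\ Lett.\ \textbf{20} (2013), 73--80.

\bibitem[HL97]{HL97} D.\ Huybrechts, M.\ Lehn, \emph{The geometry of moduli spaces of sheaves}, Aspects of Mathematics E31, Vieweg, 1997.

\bibitem[Kru20]{Kru20} A.\ Krug, \emph{Stability of tautological bundles on symmetric products of curves}, Math.\ Res.\ Lett.\ \textbf{27} (2020), arXiv:1809.06450.

\bibitem[KRZ25]{KRZ25} A.\ Krug, F.\ Reede, Z.\ Zhang, \emph{Moduli spaces of generalised tautological bundles on Hilbert schemes}, arXiv:2510.11298 (2025).

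\bibitem[PS12]{PS12} A.\ Prendergast-Smith, \emph{The cone conjecture for abelian varieties}, J.\ Math.\ Sci.\ Univ.\ Tokyo \textbf{19} (2012), 243--261.

\bibitem[RZ22]{RZ22} F.\ Reede, Z.\ Zhang, \emph{Stable vector bundles on generalized Kummer varieties}, Forum Math.\ \textbf{34} (2022). Section numbers refer to arXiv:2108.05339.

\bibitem[Saw07]{Saw07} J.\ Sawon, \emph{Lagrangian fibrations on Hilbert schemes of points on K3 surfaces}, J.\ Algebraic Geom.\ \textbf{16} (2007), 477--497.

\bibitem[Sch10]{Sch10} U.\ Schlickewei, \emph{Stability of tautological vector bundles on Hilbert squares of surfaces}, Rend.\ Semin.\ Mat.\ Univ.\ Padova \textbf{124} (2010).

\bibitem[Sta16]{Sta16} D.\ Stapleton, \emph{Geometry and stability of tautological bundles on Hilbert schemes of points}, Algebra Number Theory \textbf{10} (2016), 1173--1190.

\bibitem[Ste85]{Ste85} H.\ Sterk, \emph{Finiteness results for algebraic K3 surfaces}, Math.\ Z.\ \textbf{189} (1985), 507--513.

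\bibitem[Ver07]{Ver07} M.\ Verbitsky, \emph{Quaternionic Dolbeault complex and vanishing theorems on hyperk\"ahler manifolds}, Compos.\ Math.\ \textbf{143} (2007), 1576--1592.

\bibitem[Wan12]{Wan12} M.\ Wandel, \emph{Stability of tautological bundles on the Hilbert scheme of two points on a surface}, arXiv:1202.6528 (2012).

\bibitem[Wan13]{Wan13} M.\ Wandel, \emph{Tautological sheaves: stability, moduli spaces and restrictions to generalised Kummer varieties}, arXiv:1308.4304 (2013).

\end{thebibliography}
\end{document}
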